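\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal T_{2,0}}
\newcommand{\X}{\mathcal X}
\newcommand{\rme}{\mathrm e}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fenchel--Nielsen coordinates and the cluster algebra $X_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with no computer calculations, of the theorem of Chekhov and Shapiro that describes the Teichm\"uller space of closed genus-two surfaces by the quiver $X_7$. Such a surface is a pair of pants glued to its mirror image by three glide reflections. Each of them is a linear combination of the unit matrix and a boundary monodromy, and the cluster variables are monomials in the six coefficients. We deduce that the mutation sequences preserving $X_7$ are exactly the mapping classes, and that the geodesic function of every closed geodesic, simple or not, lies in the upper cluster algebra and is a positive Laurent polynomial in the square roots of the $X_7$ variables.
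\end{abstract}

\section{Introduction}

\begin{itemize}
\item
Let $\Sigma$ be a closed surface of genus two and $\T$ its Teichm\"uller space. A closed geodesic $\gamma$ of length $\ell_\gamma$ has the \emph{geodesic function} $G_\gamma=2\cosh(\ell_\gamma/2)$. Write $t_\alpha$ for the Dehn twist along a simple curve $\alpha$. If simple curves $\alpha$ and $\beta$ meet once, the skein relation and the Goldman bracket \cite{Go86} read
\begin{equation}\label{goldman}
G_\alpha G_\beta=G_++G_-,\qquad \{G_\alpha,G_\beta\}=\tfrac12(G_+-G_-),
\end{equation}
where $G_\pm$ are the geodesic functions of the two curves $t_\alpha^{\pm1}\beta$, in an order fixed by the orientation of $\Sigma$.

\item
Chekhov and Shapiro \cite[Theorem 7.1]{CS} discovered that $\T$ carries a cluster structure of the exceptional type $X_7$. They obtain candidates for the geodesic functions from $SL_3$ networks for the symplectic groupoid, and then solve for $2\times2$ monodromy matrices with these traces. The consistency of the resulting equations and the relations of the modular group are verified there by computer.

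\item
We start from the surface instead, so that there are no relations to verify. Let $M_1,M_2,M_3$ be the boundary monodromies of a pair of pants, with $\tr M_i=-G_i$. The glide reflection that attaches the mirror copy along the $i$th boundary commutes with $M_i$, so it has the form $u_i+v_iM_i$. Its determinant is $-1$, that is,
$$
G_i=\frac{u_i}{v_i}+\frac{v_i}{u_i}+\frac1{u_iv_i}.
$$
The numbers $u_i^2$ and $v_i^{-2}$ turn out to be the cluster variables on the $i$th wing of $X_7$.

\item
The closest work after \cite{CS} is that of Arthamonov, Chekhov, Di Francesco, Kedem, Schrader, A.~Shapiro and M.~Shapiro \cite{ACD}. They embed the genus-two spherical double affine Hecke algebra into the quantum $X_7$ algebra, equivariantly for the mapping class group, and relate the classical limit to \cite{CS}. The idea of working wing by wing with three nonseparating pants curves is taken from there, and our formulas \eqref{H} and \eqref{E} are classical counterparts of their formulas for difference operators.

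The quiver $X_7$ and its mutation class are due to Derksen and Owen \cite{DO}. The generators of its cluster modular group used in Section~\ref{s:mut} are those of Ishibashi \cite{Ish}. Lemma~\ref{l:pants} is a case of the positivity known for surfaces with holes \cite{Pen,Fock}. We reprove what we need from all these papers. Other coordinates on $\T$, built from traces or from shears and twists, can be found in \cite{NN,BKP}.

\item
The paper contains a proof of all parts of the Chekhov--Shapiro theorem, restated as Theorem~\ref{main}. It has three steps:
\begin{itemize}
\item the identification of $\T$ and of its bracket is a change of two variables in the Fenchel--Nielsen coordinates, made three times (Section~\ref{s:FN});
\item the statement on mutations reduces to recognizing one sequence of three mutations as a product of three Dehn twists (Section~\ref{s:mut});
\item positivity follows by removing the crossings of a geodesic with the pants curves one at a time (Section~\ref{s:pos}). Positivity is stated in \cite{CS}, but we know of no earlier argument that covers all geodesics.
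\end{itemize}
We quote only general facts on Teichm\"uller spaces, mapping class groups and mutations, and we state them where they are used.
\end{itemize}

\section{Cluster variables and Fenchel--Nielsen coordinates}\label{s:FN}

\subsection{The quiver $X_7$}

Given a quiver, let $\varepsilon_{jk}$ be the number of arrows $j\to k$ minus the number of arrows $k\to j$. Its cluster variables have the bracket $\{x_j,x_k\}=\varepsilon_{jk}x_jx_k$. The mutation $\mu_k$ changes the quiver in the usual way and replaces the variables by\footnote{The substitution rule in \cite{CS} is this one solved for the old variables.}
$$
x_k'=x_k^{-1},\qquad x_j'=x_j\bigl(1+x_k^{-\operatorname{sgn}\varepsilon_{jk}}\bigr)^{-\varepsilon_{jk}}\quad(j\ne k).
$$
We use two general facts \cite{FG}. First, mutations are involutive and preserve the bracket. Second, if $x_j=\prod_m A_m^{\varepsilon_{jm}}$ for all $j$, then the same formula holds after the mutation, provided that $A_k$ is replaced by
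\begin{equation}\label{exch}
A_k'=A_k^{-1}\Bigl(\,\prod_{k\to m}A_m+\prod_{m\to k}A_m\Bigr).
\end{equation}

The quiver $X_7$ consists of three \emph{wings} $e\to f_i\Rightarrow g_i\to e$, $i=1,2,3$, with a common vertex $e$; here $\Rightarrow$ is a double arrow. We denote vertices and their variables by the same letters. In the notation of \cite{CS},
$$
(f_1,g_1)=(d,a),\qquad (f_2,g_2)=(b,c),\qquad (f_3,g_3)=(f,g).
$$
Let $\X\subset\mathbb R_{>0}^7$ be the level set $e^2abcdfg=1$ of the Casimir. It is parametrized bijectively by six positive numbers $u_i,v_i$:
\begin{equation}\label{uv}
f_i=u_i^2,\qquad g_i=v_i^{-2},\qquad e=\frac{v_1v_2v_3}{u_1u_2u_3}.
\end{equation}
The bracket on $\X$ is the one in which $\{v_i,u_i\}=\frac12u_iv_i$ and variables with different indices commute. Indeed, this gives $\{e,f_i\}=ef_i$, $\{f_i,g_i\}=2f_ig_i$ and $\{g_i,e\}=g_ie$.

Formulas \eqref{uv} are the formulas $x_j=\prod_mA_m^{\varepsilon_{jm}}$ with
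\begin{equation}\label{A}
u_i=A_{g_i}/\sqrt{A_e},\qquad v_i=A_{f_i}/\sqrt{A_e}.
\end{equation}
So $\X$ is exactly the set of points that come from positive $A$-variables, and every sequence of mutations that returns to the quiver $X_7$ preserves it.

\subsection{Gluing two pairs of pants}

We regard $\Sigma$ as the double of a pair of pants $P$ with boundary curves $\beta_1,\beta_2,\beta_3$, and recall the classical picture \cite[Chapter 10]{FM}, \cite{Go09}. For any $l_1,l_2,l_3>0$ there is a unique hyperbolic structure on $P$ with geodesic boundaries of lengths $2l_i$. Three \emph{seams} cut it into two right-angled hexagons. The universal cover $\widetilde P$ is a convex domain in the hyperbolic plane, bounded by lines with pairwise distinct endpoints. Fix a lifted hexagon, and let $L_i$ be the boundary line over $\beta_i$ that it touches. The deck group lifts to a free group $\Pi\subset SL_2(\mathbb R)$ generated by matrices with
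$$
M_1M_2M_3=1,\qquad \tr M_i=-G_i,\qquad G_i:=G_{\beta_i}=2\cosh l_i .
$$
Here $M_i$ generates the stabilizer of $L_i$, and all three translate in the same sense along $\partial\widetilde P$.

Glue $P$ to its mirror image with twists $2s_i$. This means that the neighbour of $\widetilde P$ across $L_i$ is $T_i\widetilde P$, where $T_i$ is the glide reflection along $L_i$ by $2s_i$ in the direction of $M_i^{-1}$. By the Fenchel--Nielsen theorem, the $(l_i,s_i)$ are global coordinates on $\T$ with range $(\mathbb R_{>0}\times\mathbb R)^3$.

We drop the index $i$ when only one wing is involved. As a matrix of determinant $-1$, $T$ has the eigenvalues $\rme^{s}$ and $-\rme^{-s}$ on the lines where $M$ has the eigenvalues $-\rme^{-l}$ and $-\rme^{l}$. We \emph{define} functions $u,v$ on $\T$ by $T=u+vM$, that is, by
\begin{equation}\label{def}
u-v\rme^{-l}=\rme^{s},\qquad v\rme^{l}-u=\rme^{-s}.
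\end{equation}
Then $u=H(1)$ and $v=H(0)$, where
\begin{equation}\label{H}
H(n)=\frac{\cosh(s+nl)}{\sinh l},\qquad H(n+1)+H(n-1)=G\,H(n).
\end{equation}
Multiplying the two equations \eqref{def}, and then using the recurrence and $M^2+GM+1=0$, we get
\begin{equation}\label{G}
G=\frac{u^2+v^2+1}{uv},\quad H(2)=\frac{u^2+1}{v},\quad H(-1)=\frac{v^2+1}{u},\quad T^{\pm1}=H(\pm1)+H(0)M .
\end{equation}

A mapping class $\phi$ acts on functions on $\T$, sending $G_\gamma$ to $G_{\phi\gamma}$. We choose the handedness of all Dehn twists so that $t_{\beta_i}$ sends $s_i$ to $s_i+l_i$, and hence $H_i(n)$ to $H_i(n+1)$. Let $\alpha_{ij}$ be the double of the seam between $\beta_i$ and $\beta_j$, and let $E_{ij}(m,n)$ be the geodesic function of $\alpha_{ij}(m,n)=t_{\beta_i}^mt_{\beta_j}^n\alpha_{ij}$. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{E}
E_{ij}(m,n)=H_i(m+1)H_j(n+1)+G_kH_i(m)H_j(n)+H_i(m-1)H_j(n-1).
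\end{equation}
It suffices to check this for $m=n=0$. The monodromy of $\alpha_{ij}$ is $-T_iT_j^{-1}=(u_i+v_iM_i)(u_j+v_jM_j^{-1})$. Since $\tr M_iM_j^{-1}=G_iG_j+G_k$, its trace is $u_iu_j+G_kv_iv_j+(G_iv_i-u_i)(G_jv_j-u_j)$, as required.

\subsection{Poisson and skein relations}

The Goldman bracket is invariant under mapping classes and is a constant multiple of the Weil--Petersson bracket \cite{Go84}. By Wolpert's formula \cite{Wol}, there is therefore a constant $\kappa$ such that
$$
\{s_i,l_j\}=\kappa\delta_{ij},\qquad \{l_i,l_j\}=\{s_i,s_j\}=0 .
$$

\begin{lemma}\label{l:chart}
For one of the two orientations of $\Sigma$, formulas \eqref{def} and \eqref{uv} define a Poisson diffeomorphism $\T\to\X$.
\end{lemma}

\begin{proof}
The functions $u,v$ are positive by \eqref{H}. Conversely, given $u,v>0$, there is a unique $l>0$ with $2\cosh l=(u^2+v^2+1)/(uv)$. The left-hand sides of \eqref{def} then have product $1$ and positive sum, so they equal $\rme^{\pm s}$ for a unique $s$. This gives a smooth inverse map.

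By \eqref{H},
$$
\{H(n),G\}=2\kappa\sinh(s+nl)=\kappa\bigl(H(n+1)-H(n-1)\bigr).
$$
Hence $\{E_{ij}(0,0),G_i\}=\kappa\bigl(E_{ij}(1,0)-E_{ij}(-1,0)\bigr)$, and $\kappa=\pm\frac12$ by \eqref{goldman}. Reversing the orientation changes the sign of the bracket, so we may take $\kappa=\frac12$. On the other hand, \eqref{G} gives
$$
\{H(0),G\}=\{v,u\}\,\frac{\partial G}{\partial u}=\frac{\{v,u\}}{uv}\bigl(H(1)-H(-1)\bigr).
$$
So $\{v,u\}=\frac12uv$ for $s\ne0$, and everywhere by continuity.
\end{proof}

From now on we identify $\T$ with $\X$. A \emph{chain} is a sequence of five simple closed curves in which consecutive curves meet once and the others are disjoint. Examples are $\beta_i,\alpha_{ij},\beta_j,\alpha_{jk},\beta_k$ and its images under mapping classes. The twists along a chain generate the mapping class group of $\Sigma$, and this group is transitive on nonseparating simple curves \cite[Sections 1.3 and 4.4]{FM}.

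\begin{lemma}\label{l:gen}
The Poisson $\mathbb Q$-algebra generated by the geodesic functions of a chain contains all geodesic functions.
\end{lemma}

\begin{proof}
If $\alpha$ and $\beta$ belong to the chain, then $t_\alpha^{\pm1}$ sends $G_\beta$ either to itself or to one of $\frac12G_\alpha G_\beta\pm\{G_\alpha,G_\beta\}$. So the algebra is invariant under all mapping classes, and contains $G_\gamma$ for every nonseparating simple $\gamma$. A separating simple geodesic bounds a one-holed torus. By the trace identity for a commutator, its geodesic function is $xyz-x^2-y^2-z^2+2$, where $x,y,z$ belong to three nonseparating curves in that torus. Finally, the skein relation $\tr BC=\tr B\tr C-\tr BC^{-1}$, applied at a self-crossing, expresses a nonsimple curve through curves with fewer self-crossings.
\end{proof}

\section{Mutations and the modular group}\label{s:mut}

Take a sequence of mutations that leads from $X_7$ to an isomorphic quiver, and relabel the vertices by such an isomorphism. This defines a Poisson automorphism of $\X$. These automorphisms form a group $\Gamma$.

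\subsection{Generators}

The automorphisms of the quiver $X_7$ are the \emph{permutations of the wings}. They permute the pairs $(l_i,s_i)$, and they are induced by orientation-preserving symmetries of $\Sigma$: the rotations of $P$, and the reflections of $P$ followed by the exchange of the two pairs of pants.

The \emph{wing mutation} $\mu_{f_i}$ gives $X_7$ again, with $f_i$ and $g_i$ exchanged. By \eqref{exch} and \eqref{A}, it replaces $(u_i,v_i)$ by $((u_i^2+1)/v_i,\,u_i)=(H_i(2),H_i(1))$. So it is the twist $t_{\beta_i}$, and $\mu_{g_i}$ is the inverse twist.

The mutation $\mu_e$ gives the quiver $Q$ with the simple arrows
$$
f_i\to e\to g_i,\qquad f_i\to g_i,\qquad g_i\to f_j\quad(i\ne j).
$$
In both $X_7$ and $Q$, only $e$ is adjacent to all other vertices; we call it the \emph{hub}. Mutating $Q$ at $f_1$ reverses the four arrows at $f_1$, deletes $e\to g_2$ and $e\to g_3$, and creates $g_2\to g_1$ and $g_3\to g_1$. The result is $Q$ again, with the new labels
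\begin{equation}\label{label}
e'=g_1,\qquad (f_1',g_1')=(e,f_1),\qquad (f_2',g_2')=(g_2,f_3),\qquad (f_3',g_3')=(g_3,f_2).
\end{equation}
The mutated vertex is now $g_1'$, so the mutation of $Q$ at $g_1$ is the inverse move. By symmetry, the mutation class consists of $X_7$ and $Q$ only.

Let $\psi\in\Gamma$ be given by mutating $X_7$ at $e$, $f_1$, $g_1$, in this order, and relabelling by \eqref{label}. In any sequence of mutations, insert two mutations at the hub between any two consecutive non-hub mutations of $Q$. This does not change the transformation. It cuts the sequence into wing mutations, trivial pieces (hub, hub), and pieces (hub, non-hub, hub). The latter are $\psi^{\pm1}$ up to permutations of the wings. Hence \emph{$\Gamma$ is generated by the permutations of the wings, the twists $t_{\beta_i}$, and $\psi$}.

\subsection{The transformation $\psi$}

Put $h_n=H_1(n)$ and
$$
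U=u_2u_3,\qquad V=v_2v_3,\qquad Z=U^2+V^2+G_1UV,\qquad D_n=h_{n+1}U+h_nV .
$$
Formulas \eqref{H}--\eqref{E} give
\begin{equation}\label{DZ}
D_nV+D_{n-1}U=Zh_n,\qquad E_{23}(0,1)=\frac{u_2^2+v_3^2+Z}{u_2v_3},\qquad E_{23}(1,0)=\frac{v_2^2+u_3^2+Z}{v_2u_3}.
\end{equation}
Start from $A_e=1$, $A_{f_i}=v_i$, $A_{g_i}=u_i$. By \eqref{exch}, the three mutations produce in turn
$$
u_1U+v_1V=D_0,\qquad \frac{D_0u_1+U}{v_1}=D_1,\qquad \frac{D_1V+D_0U}{u_1}=Z .
$$
Let a prime now denote the image of a function under $\psi$. By \eqref{A} and \eqref{label},
\begin{equation}\label{psi}
(u_1',v_1';\,u_2',v_2';\,u_3',v_3')=Z^{-1/2}\,(D_1,D_0;\,v_3,u_2;\,v_2,u_3).
\end{equation}

\begin{lemma}\label{l:psi}
We have $\psi=t_{\beta_2}t_\alpha t_{\beta_3}$, where $\alpha=\alpha_{23}(0,1)$.
\end{lemma}

\begin{proof}
If $\gamma$ and $\delta$ meet once, then $t_\gamma t_\delta\gamma=\delta$ \cite[Section 3.5]{FM}. So $t_{\beta_2}t_\alpha t_{\beta_3}$ takes the chain
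$$
\beta_1,\ \alpha_{12},\ \beta_2,\ \alpha,\ \beta_3\qquad\text{to}\qquad
\beta_1,\ \alpha_{12}(0,1),\ \alpha,\ \beta_3,\ t_{\beta_2}t_{\beta_3}^{-1}\alpha=\alpha_{23}(1,0).
$$
Both transformations are Poisson, and geodesic functions separate the points of $\T$ \cite[Section 10.7]{FM}. By Lemma~\ref{l:gen}, it suffices to show that $\psi$ acts in the same way on the five geodesic functions of the chain.

Taking determinants in $D_1+D_0M_1=T_1(V-UM_1^{-1})$ gives $D_1^2+D_0^2-G_1D_1D_0=-Z$. This says that $G_1'=G_1$, and then $h_n'=Z^{-1/2}D_n$ by the recurrence \eqref{H}. The equalities $G_2'=E_{23}(0,1)$ and $G_3'=E_{23}(1,0)$ are read off from \eqref{DZ} and \eqref{psi}. Since $U'=V/Z$ and $V'=U/Z$, we have $Z'=1/Z$, so
$$
E_{23}(0,1)'=\frac{v_3^2+u_3^2+1}{v_3u_3}=G_3 .
$$
Finally, by \eqref{E} and \eqref{DZ},
\begin{align*}
E_{12}(0,0)'&=\frac1Z\Bigl(D_1v_3+\frac{v_2^2+u_3^2+Z}{v_2u_3}\,D_0u_2+D_{-1}\frac{u_2^2+Z}{v_3}\Bigr)\\
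&=\frac{D_1V+D_0U}{Zv_2}+\frac{u_2(D_0V+D_{-1}U)}{Zu_3v_3}+\frac{D_0u_2}{v_2u_3}+\frac{D_{-1}}{v_3}\\
&=h_1\frac{1+u_2^2}{v_2}+h_0u_2\,\frac{1+v_3^2+u_3^2}{u_3v_3}+h_{-1}v_2=E_{12}(0,1).\qedhere
\end{align*}
\end{proof}

\section{Positivity of geodesic functions}\label{s:pos}

A closed geodesic $\gamma$ that crosses none of the $\beta_i$ has $G_\gamma=\pm\tr w$ for some $w\in\Pi$. Otherwise it passes alternately through the two pairs of pants, and a lift of it runs through the domains $\widetilde P$, $T_{i_1}\widetilde P$, $T_{i_1}w_1T_{i_2}^{-1}\widetilde P,\dots$ with $w_n\in\Pi$. Thus
\begin{equation}\label{word}
G_\gamma=\pm\tr\bigl(T_{i_1}w_1T_{i_2}^{-1}w_2\cdots T_{i_N}^{-1}w_N\bigr),\qquad N\text{ even},
\end{equation}
with the same word and sign on all of $\T$. A geodesic does not cross a line twice, so for all $n$ modulo $N$
\begin{equation}\label{red}
w_nL_{i_{n+1}}\ne L_{i_n}.
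\end{equation}
We shall write each $T_i^{\pm1}$ as a positive combination of two matrices of rank one, and we first study words in such matrices.

\subsection{A single pair of pants}

A \emph{root of colour $i$} is a variable that may take either of the two values $\rme^{\pm l_i}$, or the inverse of such a variable. We use finitely many variables, among them three auxiliary ones $z_1,z_2,z_3$, one of each colour. Call a quantity \emph{definite} if it is given, for all $l_1,l_2,l_3$ and all choices of values, by one Laurent polynomial in the roots whose coefficients are all $\ge0$ or all $\le0$. Products of definite quantities are definite. Since the roots take positive values,
\begin{equation}\label{star}
\text{if $F$ and $F'$ are definite and $FF'\ge0$ at one point, then $F+F'$ is definite.}
\end{equation}

For a root $y$ of colour $i$ put $\pi(y)=y+M_i$. This matrix has rank one. Its kernel and its image are the eigenlines of $M_i$ with the eigenvalues $-y$ and $-1/y$, respectively. As points of $\mathbb{RP}^1$, they are the endpoints of $L_i$.

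\begin{lemma}\label{l:pants}
Let $y_1,y_2,y_3$ be roots of colours $1,2,3$. Choose nonzero vectors $\xi_i\in\ker\pi(y_i)$ with $\xi_1+\xi_2+\xi_3=0$, and let $[\cdot,\cdot]$ be the area form with $[\xi_1,\xi_2]=[\xi_2,\xi_3]=[\xi_3,\xi_1]=1$. Then $[w\xi_i,w'\xi_j]$ and $\tr w$ are definite for all $w,w'\in\Pi$ and all $i,j$.
\end{lemma}

\begin{proof}
Call $w\xi_i$ a \emph{vertex} of the boundary line $wL_i$; it represents an endpoint of that line. Two vertices of the same line differ by a factor $(-y_i)^n$ and have zero bracket. Two lines that touch a common hexagon are joined by a lifted seam, so they have the form $wL_i$, $wL_j$. The bracket of their vertices is therefore a monomial, up to a fixed sign.

For any other two vertices $o,q$, we use induction on the length of the shortest path of hexagons from the line of $o$ to the line of $q$. The path enters its last hexagon through a seam. Let $p,r$ be vertices of the two lines joined by this seam. The brackets $[o,p]$ and $[o,r]$ are definite by induction, and those among $p,q,r$ are signed monomials. The endpoints $o,p,q,r$ lie on the circle in this cyclic order, so the two terms on the right of the Pl\"ucker relation
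$$
[o,q]\,[p,r]=[o,p]\,[q,r]+[o,r]\,[p,q]
$$
have the same sign. By \eqref{star}, $[o,q]$ is definite.

If $w$ is conjugate to $M_i^n$, then $\tr w=(-1)^n(y_i^n+y_i^{-n})$. Otherwise the axis of $w$ crosses a lifted seam, whose two lines have vertices $p,r$ on opposite sides of the axis. We have $[p,r]\tr w=[wp,r]+[p,wr]$. In an eigenbasis of $w$ the vectors $p,r$ lie in adjacent open quadrants, and one of $\pm w$ preserves each quadrant. So the two terms have the same sign, and \eqref{star} applies again.
\end{proof}

\subsection{Removing crossings}

Consider words $\pi_1w_1\pi_2w_2\cdots$, where $w_n\in\Pi$ and $\pi_n=\pi(y_n)$ for a root $y_n$ of colour $i_n$. Such a word is \emph{reduced} if \eqref{red} holds for each pair of consecutive letters $\pi_n,\pi_{n+1}$. The condition is automatic for two letters of different colours.

\begin{lemma}\label{l:ear}
Let $\pi w\pi'w'\pi''$ be a reduced word in which $\pi$ and $\pi''$ have different colours. Then it equals $F\,\pi\pi''$ with $F$ definite.
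\end{lemma}

\begin{proof}
Let the three roots be $y,y',y''$, of colours $i,j,k$. As $i\neq k$, we may apply Lemma~\ref{l:pants} to $y$, $1/y''$ and the auxiliary root of the remaining colour. Then $\xi_i$ spans the kernel of $\pi$ and $\xi_k$ spans the image of $\pi''$. So for every matrix $B$
$$
\pi B\pi''=\lambda(B)\,\pi\pi'',\qquad \lambda(B)=\frac{[\xi_i,B\xi_k]}{[\xi_i,\xi_k]}=\pm[\xi_i,B\xi_k].
$$
Put $Y=-M_j$. The quantities $\lambda_m=\lambda(wY^mw')$ are definite by Lemma~\ref{l:pants}. Since $\pi'=y'-Y$ and $y'Y\pi'=\pi'$, we have for every integer $m$
\begin{equation}\label{shift}
F=\lambda(w\pi'w')=(y')^m\,(y'\lambda_m-\lambda_{m+1}).
\end{equation}

Now fix the lengths and the values of the roots. The word is reduced, so $w^{-1}\xi_i$ and $w'\xi_k$ are vertices of boundary lines other than $L_j$. Both therefore lie strictly on the same side of $L_j$ as $\widetilde P$. In an eigenbasis of $Y$ this means that their coordinates $(p_1,p_2)$ and $(q_1,q_2)$ satisfy $p_1p_2q_1q_2>0$. Up to a nonzero factor independent of $m$,
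$$
\lambda_m=p_1q_2\,\rme^{-ml_j}-p_2q_1\,\rme^{ml_j}.
$$
This sequence changes sign, so $\lambda_m\lambda_{m+1}\le0$ for some $m$. With this $m$, \eqref{shift} and \eqref{star} show that $F$ is definite.
\end{proof}

\begin{lemma}\label{l:trace}
If the word $\omega=\pi_1w_1\cdots\pi_Nw_N$, $N\ge1$, satisfies \eqref{red} for all $n$ modulo $N$, then $\tr\omega$ is definite.
\end{lemma}

\begin{proof}
Suppose first that some colour $j$ does not occur, and put $\pi=\pi(z_j)$. Since $\pi_1$ has rank one, $\omega\pi_1\pi=(\tr\omega)\,\pi_1\pi$, and $\pi_1\pi\ne0$ because the two colours differ. The word $\omega\pi_1\pi$ is reduced, and its last letter differs in colour from all the others. Applying Lemma~\ref{l:ear} $N$ times, always to the last three letters, turns it into a definite multiple of $\pi_1\pi$. So $\tr\omega$ is definite.

If all three colours occur, the cyclic sequence of colours is not $2$-periodic. So $i_{n-1}\ne i_{n+1}$ for some $n$. Lemma~\ref{l:ear} removes $w_{n-1}\pi_nw_n$ at the cost of a definite factor. The shorter cyclic word still satisfies \eqref{red}, and we conclude by induction on $N$.
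\end{proof}

\begin{lemma}\label{l:pos}
Every geodesic function is a Laurent polynomial in the $u_i,v_i$ with nonnegative integer coefficients. All its monomials have even total degree.
\end{lemma}

\begin{proof}
The traces of elements of $\Pi$ are integer polynomials in $G_1,G_2,G_3$ (Fricke; see \cite{Go09}). By \eqref{G} and \eqref{word}, $G_\gamma$ is then an integer Laurent polynomial with monomials of even degree. It remains to consider the signs of its coefficients.

The matrix
$$
R=\begin{pmatrix}(u^2+1)/(uv)&1/u\\ 1/u&v/u\end{pmatrix}
$$
has determinant $1$ and trace $G$. So for $n\ge0$ we have $2\cosh nl=\tr R^n$ and $H(n+1)=u\,(R^n)_{11}$, while $H(-n)$ is obtained from $H(n+1)$ by exchanging $u$ and $v$. Thus all $\cosh nl$ and all $H(n)$ have nonnegative coefficients.

Introduce a separate variable $y$ of colour $i$ for each factor $T_i^{\pm1}$ in \eqref{word}, and sum over its two values $\rme^{\pm l_i}$ with the weights $\rme^{\pm s_i}/(2\sinh l_i)$. This summation sends $y^n$ to $H_i(n)$, so by \eqref{G} it sends $\pi(y^{\pm1})$ to $T_i^{\pm1}$. Sum also over the two values of each $z_i$ with the weights $\frac12$, which sends $z_i^n$ to $\cosh nl_i$. By multilinearity, $\pm G_\gamma$ is the result of these summations applied to a trace as in Lemma~\ref{l:trace}, or as in Lemma~\ref{l:pants} if $\gamma$ crosses no $\beta_i$. That trace is definite, and each of its monomials goes to a product of factors $H_i(n)$ and $\cosh nl_i$. So all coefficients of $G_\gamma$ have the same sign, which is positive because $G_\gamma>0$.
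\end{proof}

\begin{example}
For the curve $\alpha_{12}$ take roots $y,y'$ of colours $1,2$. Then
$$
-\tr\bigl(\pi(y)\,\pi(1/y')\bigr)=yy'+z_3+z_3^{-1}+(yy')^{-1},
$$
and the summation returns formula \eqref{E} for $E_{12}(0,0)$.
\end{example}

\section{Cluster description of the genus-two Teichm\"uller space}

We can now state and prove the theorem of Chekhov and Shapiro.

\begin{theorem}[{\cite[Theorem 7.1]{CS}}]\label{main}
Formulas \eqref{def} and \eqref{uv} identify $\T$ with the set of positive values of the cluster variables $a,b,c,d,e,f,g$ of $X_7$ that satisfy $e^2abcdfg=1$. They identify the Goldman bracket with the cluster bracket. Moreover:
\begin{itemize}
\item[(i)] The functions
\begin{gather*}
G_{1,2}=(da)^{1/2}\Bigl(1+\frac1d+\frac1{da}\Bigr),\qquad
\widetilde G_{1,2}=(bc)^{1/2}\Bigl(1+\frac1b+\frac1{bc}\Bigr),\\
G_B=(fg)^{1/2}\Bigl(1+\frac1f+\frac1{fg}\Bigr),\\
G_{2,3}=(gd)^{-1/2}(1+1/a)+(f/a)^{1/2}\,\widetilde G_{1,2}+(gd)^{1/2}(1+f),\\
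\widetilde G_{2,3}=(gb)^{-1/2}(1+1/c)+(f/c)^{1/2}\,G_{1,2}+(gb)^{1/2}(1+f)
\end{gather*}
are the geodesic functions of a chain. They generate all geodesic functions by skein and Poisson relations.
\item[(ii)] Every geodesic function lies in the upper cluster algebra: it is a Laurent polynomial with integer coefficients in the square roots of the variables of any cluster. In every cluster with the quiver $X_7$ the coefficients are nonnegative.
\item[(iii)] Every sequence of mutations that preserves the quiver $X_7$ acts as a product of Dehn twists and symmetries of $\Sigma$, and every mapping class arises in this way. These transformations preserve both brackets.
\end{itemize}
\end{theorem}

\begin{proof}
The first two assertions are Lemma~\ref{l:chart}.

(i) Substituting \eqref{uv} and comparing with \eqref{G} and \eqref{E}, we find
\begin{equation}\label{five}
\bigl(G_{1,2},\,G_{2,3},\,G_B,\,\widetilde G_{2,3},\,\widetilde G_{1,2}\bigr)=\bigl(G_1,\,E_{13}(0,1),\,G_3,\,E_{23}(0,1),\,G_2\bigr).
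\end{equation}
The corresponding curves are the images of $\beta_1,\alpha_{13},\beta_3,\alpha_{23},\beta_2$ under $t_{\beta_3}$. They form a chain, and Lemma~\ref{l:gen} applies.

(iii) In Section~\ref{s:mut} we identified each generator of $\Gamma$ with a symmetry or a product of Dehn twists. Conversely, $\Gamma$ contains the $t_{\beta_i}$, and by Lemma~\ref{l:psi} it contains $t_\alpha$. Conjugating by $t_{\beta_3}^{-1}$ and by the symmetries, we obtain all $t_{\alpha_{ij}}$. So $\Gamma$ contains the twists along a chain, and hence all mapping classes. Mutations preserve the cluster bracket, and mapping classes preserve the Goldman bracket.

(ii) Every cluster has the quiver $X_7$ or $Q$. By (iii), it is therefore the image under a mapping class of the initial cluster or of its mutation at $e$. Mapping classes permute the geodesic functions, so it suffices to treat these two clusters. The initial one is covered by Lemma~\ref{l:pos}.

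The variables of the second cluster are $1/e$, $f_i(1+e)$ and $g_ie/(1+e)$. So the six independent functions
$$
\hat u_i=u_i\sqrt{1+e},\qquad \hat v_i=v_i\sqrt{1+e}
$$
are Laurent monomials in their square roots, and the ring $\mathcal L=\mathbb Q[\hat u_i^{\pm1},\hat v_i^{\pm1}]$ is closed under the bracket. A Laurent monomial of degree $2n$ in the $u_i,v_i$ equals $(1+e)^{-n}$ times the same monomial in the $\hat u_i,\hat v_i$. Hence $e\in\mathcal L$ and $G_i\in\mathcal L$. The identity
$$
Z=\frac{UV}{u_1v_1}+(1+e)\,U\Bigl(U+\frac{u_1}{v_1}V\Bigr)
$$
and \eqref{DZ} show that $E_{23}(0,1)\in\mathcal L$, and by symmetry $E_{13}(0,1)\in\mathcal L$. By \eqref{five} and Lemma~\ref{l:gen}, every $G_\gamma$ lies in $\mathcal L$. By Lemma~\ref{l:pos}, $(1+e)^nG_\gamma$ has integer coefficients in $\mathcal L$ for large $n$. By Gauss's lemma, so does $G_\gamma$.
\end{proof}

\begin{remark}
The square roots disappear in the $A$-variables. By \eqref{A}, a monomial of even degree in the $u_i,v_i$ is a Laurent monomial in the initial $A$-variables. Since $1+e=A_eA_e'/(A_{g_1}A_{g_2}A_{g_3})$, a monomial of even degree in the $\hat u_i,\hat v_i$ is a Laurent monomial in the mutated ones. So each $G_\gamma$ also belongs to the upper cluster algebra of $X_7$ in its usual definition.
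\end{remark}

\section{Conclusion}

We end with two questions that go beyond Theorem~\ref{main}.
\begin{itemize}
\item As in \cite{CS}, the positivity statement concerns the variables of the quiver $X_7$. For clusters with the other quiver $Q$ we have proved only the Laurent property. Are the coefficients nonnegative there as well?
\item Does the removal of crossings in Section~\ref{s:pos} have a $q$-analogue that gives positivity in the quantum setting of \cite{ACD}?
\end{itemize}

\end{document}
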